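\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\inst}{\langle\mathbb V,d,D\rangle}
\newcommand{\red}{(\widetilde{\mathbb V},\widetilde D)}
\newcommand{\tV}{\widetilde V}
\newcommand{\td}{\widetilde d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\Link}{Link}

\begin{document}

\title{Connected Realizations of Joint-Degree Matrices:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amanatidis, Green and Mihail characterized the joint-degree matrices that have a connected realization, and gave a polynomial time algorithm that finds either such a realization or a violated condition. We give a short, self-contained proof of their theorem, with the same conditions and the same form of certificate. Their recursive search is replaced by one loop with two moves: merge a sink component of a digraph, or pass tokens along a directed path. When neither move applies, a single count yields a spanning tree or a certificate. The proof uses no theorem on matchings, flows or matroids, and no uncrossing.
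\end{abstract}

\section{Introduction}
\label{sec:intro}

The degree sequences of simple graphs were characterized by Erd\H{o}s and Gallai \cite{EG60}. Asking for a connected graph adds little to that problem: a graphic sequence of $n$ positive integers has a connected realization as soon as it provides for $n-1$ edges.

A \emph{joint-degree matrix} prescribes more. The vertices are divided into classes, each with its own degree, and the number of edges inside each class and between every two classes is fixed. Such data are used to build models of real networks \cite{MKFV06}, where connectivity is a natural requirement. Here having enough edges no longer suffices. The main theorem of Amanatidis, Green and Mihail \cite{AGM15,AGM18} gives an exponentially large family of conditions that are necessary and sufficient for a connected realization, together with a polynomial time algorithm that outputs a connected realization or a condition that fails.

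The proof in \cite{AGM15} has three stages. A recursive search finds a spanning tree that respects the matrix as an upper bound. The degrees of this tree are then balanced. Finally the missing edges are inserted one by one, with seven cases needed to preserve the balance. We keep the idea of starting from a spanning tree, and replace all three stages.

In Section~\ref{sec:graphic} we observe that the missing edges may be inserted arbitrarily, because the degrees can be repaired afterwards without disconnecting the graph. In Section~\ref{sec:connected} we find the tree. The idea is to postpone the choice of endpoints. Each prescribed edge is a token that moves between sets of vertices, and it becomes an actual edge only when its set is merged with others or the search ends. The search thus never deletes an edge or looks for a cycle of the graph it is building. The full result is Theorem~\ref{thm:main}. The Markov chain and the matrices with unspecified entries, also studied in \cite{AGM15}, are not treated here.

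\medskip
\noindent\textbf{Related work.}
Realizability without connectivity goes back to Patrinos and Hakimi \cite{PH76}; see also \cite{SP12}. The degree repair of Section~\ref{sec:graphic} is that of \cite[Section~2]{AGM15} and of Czabarka, Dutle, Erd\H{o}s and Mikl\'os \cite{CDEM15}; we only add a rule for choosing the edge to move. Realizations with few components are studied in \cite{TMGB19}.

The tree problem is also covered by several general theories. It is an instance of matroid intersection \cite{Edm70}. It is essentially the connected detachment problem of Nash-Williams \cite{NW85}, for which Iwata and Jord\'an \cite{IJ14} give an $O(nm)$ algorithm in a study of orientations with degree bounds. By Lemma~\ref{lem:retype} below it is also a problem on the hyperforests of Lov\'asz \cite{Lov70}. In that language, the equality in Lemma~\ref{lem:alg} is Whiteley's rank formula \cite{Whi96}; see Frank, Kir\'aly and Kriesell \cite{FKK03} and the survey \cite{BF25}. Recent treatments use polymatroids \cite{CCWZ25} or supermodular functions on partitions \cite{HS24}.

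Quoting one of these results would only move the work elsewhere. For instance, a complete proof by matroid intersection needs the exchange digraph, the lemma that simultaneous exchanges along a shortest path preserve independence, and the conversion of the dual solution into a partition. Our argument needs none of these: tokens may be passed along any path, and the partition that the algorithm maintains is itself the certificate. Neither of its two moves is new. Passing tokens is the path reversal of orientation theory \cite{Hak65} and of pebble games \cite{ST09}, and shrinking strongly connected sets is familiar from branching algorithms \cite{Edm67}. The contribution is the short, complete proof obtained by combining them. (Our descriptions of \cite{AGM18,IJ14,TMGB19} rest on their abstracts.)

\section{Graphic Realization from a Valid Graph}
\label{sec:graphic}

We use the notation of \cite{AGM15}. Graphs are simple. An instance $\inst$ consists of a partition $\mathbb V=\{V_1,\dots,V_k\}$ of an $n$-element set $V$ into nonempty \emph{classes}, an integer degree $d(V_i)$ for each class, and a symmetric matrix $D=(d_{ij})$ of nonnegative integers. An edge has \emph{type} $ij$ if one end is in $V_i$ and the other in $V_j$; types are unordered and $i=j$ is allowed.

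A graph on $V$ is \emph{valid} for $(\mathbb V,D)$ if it has at most $d_{ij}$ edges of each type $ij$. In particular, valid trees and forests are always spanning. A graph on $V$ is a \emph{realization} if it has exactly $d_{ij}$ edges of each type and every vertex of $V_i$ has degree $d(V_i)$, for all $i$. Clearly a realization exists only if the instance is \emph{feasible}, that is, satisfies:

\smallskip
\noindent\emph{(i) Degree feasibility:} $2d_{ii}+\sum_{j\ne i}d_{ij}=|V_i|\,d(V_i)$ for all $i$.

\smallskip
\noindent\emph{(ii) Matrix feasibility:} $d_{ii}\le\binom{|V_i|}{2}$ for all $i$, and $d_{ij}\le|V_i||V_j|$ for all $i\neq j$.

\begin{lemma}
\label{lem:complete}
Given a feasible instance and a valid graph with $c$ components, one can construct in polynomial time a realization with at most $c$ components.
\end{lemma}

\begin{proof}
By (ii) we can add edges until there are exactly $d_{ij}$ of each type. By (i) the average degree in each $V_i$ is now $d(V_i)$. If the graph is not a realization, some class $V_i$ therefore contains vertices $u,v$ with $\deg u>d(V_i)>\deg v$. Since $\deg u\ge\deg v+2$, at least two neighbors $x\ne v$ of $u$ are not adjacent to $v$. We replace $ux$ by $vx$ for one such $x$, chosen as follows.

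If $u$ and $v$ are in one component, fix a $u$--$v$ path. It has only one edge at $u$, so we can choose $x$ with $ux$ not on it. After the replacement, this path and $vx$ still connect $u$ to $x$. If $u$ and $v$ are in different components, any $x$ will do: deleting $ux$ creates at most one new component, and adding $vx$ joins two.

In both cases the number of components does not grow. The edges $ux$ and $vx$ have the same type, and $\sum_i\sum_{y\in V_i}|\deg y-d(V_i)|$ drops by $2$. We reach a realization within $n^2$ replacements.
\end{proof}

\noindent\textbf{Remark 1:} Starting from the edgeless graph shows that every feasible instance has a realization, computable in polynomial time.

\section{Connected Realization}
\label{sec:connected}

By Lemma~\ref{lem:complete}, it remains to find a valid tree. The conditions of \cite{AGM15} refer to a reduced pair $\red$. Its classes are subsets $\tV_i\subseteq V_i$, with union $\tV$, and
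\[
|\tV_i|=\max\{1,|V_i|-d_{ii}\},\qquad \td_{ii}=0,\qquad
\td_{ij}=\min\{|\tV_i||\tV_j|,\,d_{ij}\}\quad(i\ne j).
\]
This pair always satisfies (ii). Our algorithm does not need the reduction (see Remark~2), but we use it to obtain the theorem in its original form. Lemmas~\ref{lem:reduce} and~\ref{lem:necessary} are the easy parts of that theorem, and their proofs follow \cite{AGM15}.

\begin{lemma}
\label{lem:reduce}
A feasible instance has a connected realization if and only if $\red$ has a valid tree. Such a tree yields a connected realization in polynomial time.
\end{lemma}

\begin{proof}
Given the tree, attach each vertex of $V_i\setminus\tV_i$ as a leaf to a vertex of $\tV_i$, for every $i$. This uses at most $d_{ii}$ edges of type $ii$, so the result is a valid tree for $(\mathbb V,D)$. Apply Lemma~\ref{lem:complete}.

Conversely, in a connected realization the subgraph induced by $V_i$ has at least $|\tV_i|$ components. Distribute them into $|\tV_i|$ nonempty groups and identify each group with one vertex of $\tV_i$. After loops and repeated edges are dropped, we have a connected graph valid for $\red$. Take a spanning tree of it.
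\end{proof}

\noindent\emph{The conditions.}
Let $\cF\subseteq\widetilde{\mathbb V}$, possibly empty, and let $\cA$ be a partition of $\cF$ into groups of classes. Define a weighted graph $\cG$ with one node of size $s(x)=1$ for each group in $\cA$, and one node of size $s(x)=|\tV_i|$ for each class $\tV_i\notin\cF$. For distinct nodes $x,y$, let $\delta(x,y)$ be the sum of $\td_{ij}$ over the classes $\tV_i$ represented by $x$ and $\tV_j$ represented by $y$, and put
\[
w(xy)=\min\{s(x)s(y),\,\delta(x,y)\}.
\]
This formula combines the three rules for the weights in \cite{AGM15}. The edge set $\cE$ of $\cG$ consists of the pairs of positive weight. The condition attached to $(\cF,\cA)$ is
\begin{equation}
\label{eq:cond}
\cG\text{ is connected}\quad\text{and}\quad
\sum_{e\in\cE}w(e)\ \ge\ |\cA|+\sum_{\tV_i\notin\cF}|\tV_i|-1 .
\end{equation}
A pair $(\cF,\cA)$ that violates \eqref{eq:cond} is a \emph{certificate}.

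Let $\cP(\cF,\cA)$ be the partition of $\tV$ in which the classes of each group in $\cA$ together form one block, and every other vertex is a block by itself. A node $x$ stands for $s(x)$ blocks, so the right side of the inequality is $|\cP(\cF,\cA)|-1$.

\begin{lemma}
\label{lem:necessary}
If $\red$ has a valid tree, then every pair $(\cF,\cA)$ satisfies \eqref{eq:cond}.
\end{lemma}

\begin{proof}
In the tree, identify the vertices of each block of $\cP(\cF,\cA)$, and drop loops and repeated edges. The resulting graph is connected, so it has at least $|\cP(\cF,\cA)|-1$ edges. None of them joins two blocks of the same node, since $\td_{ii}=0$. At most $w(xy)$ of them join blocks of $x$ to blocks of $y$. Both parts of \eqref{eq:cond} follow.
\end{proof}

\subsection*{Merge and Pass Algorithm}

We now prove sufficiency. Consider any pair $(\mathbb V,D)$ satisfying (ii). For all $i\le j$ create $d_{ij}$ \emph{tokens} of type $ij$, each a copy of the set $V_i\cup V_j$. There are at most $\binom n2$ tokens. A token \emph{crosses} a partition $\cP$ of $V$ if it meets at least two blocks, and $\cross(\cP)$ denotes the number of crossing tokens.

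A forest on $V$ is \emph{paid} if its edges have been assigned distinct tokens, each containing both ends of its edge. The types need not agree, because that is easy to correct.

\begin{lemma}
\label{lem:retype}
A paid forest can be turned, in polynomial time, into a valid forest with the same number of components.
\end{lemma}

\begin{proof}
Suppose that an edge $uv$ is paid by a token of type $ij$ but has another type. Then $i\ne j$ and $u,v$ lie in one class, say $V_i$. Pick $z\in V_j$ and delete $uv$. Now $u$ and $v$ are in different components, so one of them, say $u$, is not in the component of $z$. Add $uz$, paid by the same token. After at most $n-1$ such steps every edge has the type of its token, and so the forest is valid.
\end{proof}

The algorithm maintains a partition $\cP$ of $V$ into blocks and a forest $T$. Each token is either \emph{held} by one block or \emph{discarded}. Between iterations the following will be true.
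\begin{enumerate}
\item[(a)] The held tokens are exactly those crossing $\cP$, and each meets its holder.
\item[(b)] The components of $T$ are the blocks, and $T$ is paid by discarded tokens.
\item[(c)] Every block is a single vertex or a union of classes.
\end{enumerate}
Draw an arc $B\to B'$ between distinct blocks whenever $B$ holds a token that meets $B'$. Call a block \emph{free} if it holds no token. By (a), the free blocks are exactly those with no outgoing arc. A \emph{sink component} is a strongly connected component that no arc leaves. As in any finite digraph, every block can reach a sink component.

Edges are added by one operation, $\Link(\cS,\cR)$. Here $\cS$ is a set of blocks that no arc leaves, $\cR\subseteq\cS$, and every block of $\cS$ can reach $\cR$. For each $B\in\cS\setminus\cR$, take the first arc $B\to B'$ of a shortest path from $B$ to $\cR$, and a token held by $B$ that meets $B'$. Add to $T$ an edge between $B$ and $B'$ with both ends in this token, and let the token pay for it. Each block of $\cS\setminus\cR$ is thereby joined to one block nearer to $\cR$, so the trees on the blocks of $\cS$ combine into exactly $|\cR|$ trees. Different blocks hold different tokens, so $T$ remains paid.

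\medskip
\noindent\textbf{Algorithm Merge and Pass} $(\mathbb V,D)$

\noindent Start with singleton blocks and no edges. Give each crossing token to any block that it meets, and discard the other tokens. Then repeatedly apply the first case that holds.
\begin{description}
\item[Case 1 (merge):] \emph{Some sink component $\cS$ has at least two blocks.}\\
Perform $\Link(\cS,\{B\})$ for any $B\in\cS$. Discard all tokens held by blocks of $\cS$, and replace these blocks by their union.
\item[Case 2 (pass):] \emph{Some block $B_0$ holds at least two tokens.}\\
Take a path $B_0\to B_1\to\dots\to B_t$ to a free block. Simultaneously for all $r<t$, let $B_r$ hand to $B_{r+1}$ one token that meets $B_{r+1}$.
\item[Case 3 (stop):] \emph{Otherwise.}\\
Perform $\Link(\cP,\cR)$, where $\cR$ is the set of free blocks. Output $T$ and $\cP$.
\end{description}

\begin{lemma}
\label{lem:alg}
The algorithm stops within $3n$ iterations and runs in time polynomial in $n$. It outputs a partition $\cP$ satisfying \emph{(c)} and a paid forest with exactly $|\cP|-\cross(\cP)$ components.
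\end{lemma}

\begin{proof}
When Case 1 does not hold, every sink component is a single free block. Then every block can reach a free block, so Cases 2 and 3 can be carried out.

Properties (a)--(c) hold at the start, and a pass clearly preserves them. Consider a merge, with new block $U$. Since no arc leaves $\cS$, every token held in $\cS$ lies inside $U$ and stops crossing. A token held elsewhere still meets its holder and a vertex outside its holder, so it still crosses. This gives (a), and $\Link$ gives (b). For (c), let $\{v\}\in\cS$ be a singleton block. It has an outgoing arc, so it holds a token. This token contains the whole class of $v$ and lies inside $U$. The larger blocks of $\cS$ are already unions of classes, and hence so is $U$.

A pass keeps $\cP$ and lowers the number of free blocks by one. A merge lowers $|\cP|$ and creates one free block. Thus the positive integer
\[
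2|\cP|+(\text{number of free blocks}),
\]
initially at most $3n$, drops in every iteration but the last. Each iteration only builds and searches a digraph on at most $n$ blocks, using at most $\binom n2$ tokens.

In Case 3 every block holds at most one token. By (a), exactly $|\cP|-\cross(\cP)$ blocks are then free, and the last $\Link$ leaves one tree for each of them.
\end{proof}

\begin{thm}[Amanatidis, Green and Mihail]
\label{thm:main}
In time polynomial in $n$ one can find a valid tree for $\red$ if there is one, and a certificate $(\cF,\cA)$ otherwise. An instance $\inst$ has a connected realization if and only if it is feasible and every pair $(\cF,\cA)$ satisfies \eqref{eq:cond}. In that case a connected realization can be constructed in polynomial time.
\end{thm}

\begin{proof}
Run the algorithm on $\red$, obtaining $T$ and $\cP$. If $T$ is connected, Lemma~\ref{lem:retype} turns it into a valid tree.

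Otherwise $\cross(\cP)\le|\cP|-2$ by Lemma~\ref{lem:alg}. By (c), each block with more than one vertex is the union of a group of classes. Let $\cA$ be the set of these groups and $\cF$ the set of classes in them, so that $\cP=\cP(\cF,\cA)$. The sum of $\delta(x,y)$ over all unordered pairs of distinct nodes counts the tokens whose two classes belong to different nodes. All these tokens cross $\cP$. Since $w\le\delta$,
\[
\sum_{e\in\cE}w(e)\ \le\ \cross(\cP)\ \le\ |\cP(\cF,\cA)|-2 .
\]
So $(\cF,\cA)$ is a certificate, and by Lemma~\ref{lem:necessary} no valid tree exists.

This proves the first assertion. Together with Lemma~\ref{lem:necessary}, it shows that a valid tree exists exactly when there is no certificate. Lemma~\ref{lem:reduce} gives the other two assertions.
\end{proof}

\noindent\textbf{Remark 2:} The same argument minimizes the number of components. For any partition $\cP$ of $V$, a realization has at most $\cross(\cP)$ edges between different blocks, and hence at least $|\cP|-\cross(\cP)$ components. For a feasible instance, applying Lemmas~\ref{lem:alg}, \ref{lem:retype} and~\ref{lem:complete} directly to $(\mathbb V,D)$ produces a partition and a realization for which equality holds. The least number of components of a realization is therefore
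\[
\max_{\cP}\ \bigl(|\cP|-\cross(\cP)\bigr).
\]

\noindent\textbf{Remark 3:} As an example, let $V_1$ have three vertices of degree $3$ and $V_2$ five vertices of degree $1$, with $d_{11}=d_{12}=3$ and $d_{22}=1$. There are $n-1=7$ edges. Run the algorithm on $(\mathbb V,D)$, giving the tokens of type $11$ to distinct vertices of $V_1$ and the other four to distinct vertices of $V_2$. The vertices of $V_1$ form a sink component and are merged. The algorithm then stops with six blocks and four crossing tokens, so the best realization has two components.

\section{Further Directions}

The shape of the tokens enters the analysis of the algorithm only through (c). With the hyperedges of an arbitrary hypergraph as tokens, the same loop therefore proves Whiteley's formula: the largest paid forest has $\min_{\cP}(|V|-|\cP|+\cross(\cP))$ edges. It would be interesting to have an equally short argument for realizations that contain several edge-disjoint spanning trees; the corresponding question for detachments is solved in \cite{IJ14}. Our proof gives no control over the cost or the distribution of the realization it produces, so it does not address the questions on minimum cost and uniform sampling raised in \cite{AGM15}.

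\end{document}
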